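\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,lmodern,indentfirst,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Complete reducibility of subgroups of reductive algebraic groups over nonperfect fields: ascent and descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a split connected reductive group over a nonperfect field $k$ of characteristic $p$. We determine exactly when $G$ has a $k$-subgroup that is $G$-completely reducible over $k$ but not over $\bar k$. For simple $G$, this happens if and only if $p$ divides the order of the Weyl group and $G$ is neither $SL_p$ nor, for $p=3$, $G_2$. For simple $G$ we also determine when the subgroup can be nonabelian, and when it can be connected and nonabelian. In very good characteristic it is never finite or connected reductive. We settle the opposite question as well: some $k$-subgroup is $G$-completely reducible over $\bar k$ but not over $k$ if and only if $p=2$ and $G$ has a simple factor of type other than $A_n$ and $B_2$.
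\end{abstract}

\section{Introduction}
Let $k$ be a field of characteristic $p>0$, with separable closure $k_s$ and algebraic closure $\bar k$. Let $G$ be a connected reductive $k$-group, and let $W(G)$ be its absolute Weyl group. A \emph{$k$-subgroup} of $G$ is a closed subgroup defined over $k$ in the sense of~\cite{Borel}; in particular it is smooth. The following notion is due to Serre~\cite{Serre}.

\begin{defn}
A subgroup $H$ of $G$ is \emph{$G$-completely reducible over $k$} (\emph{$G$-cr over $k$}) if every $k$-parabolic subgroup of $G$ containing $H$ has a $k$-Levi subgroup containing $H$. It is \emph{$G$-irreducible over $k$} (\emph{$G$-ir over $k$}) if it lies in no proper $k$-parabolic subgroup. We say \emph{$G$-cr} and \emph{$G$-ir} for the corresponding properties over $\bar k$.
\end{defn}

There are two basic rationality questions~\cite[Question~1.2]{BLU}. If a $k$-subgroup is $G$-cr over $k$, is it $G$-cr? If it is $G$-cr, is it $G$-cr over $k$? Only inseparability matters here, by a theorem of Bate, Martin and R\"ohrle~\cite[Thm.~1.1]{BMRsep}:

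\begin{prop}\label{separable}
A $k$-subgroup of $G$ is $G$-cr over $k$ if and only if it is $G$-cr over $k_s$.
\end{prop}

Over nonperfect fields, the first question has been studied through examples. Weil restriction gives abelian counterexamples in $GL_{p^s}$; this goes back to McNinch, see~\cite[Ex.~5.11]{BMR} and~\cite[Sec.~3]{BLU}. Uchiyama~\cite[Thm.~1.2]{U1} constructed nonabelian counterexamples for $G$ of type $G_2$ and $E_6$ with $p=2$, and later for type $D_4$~\cite{UD4}. Bannuscher, Litterick and Uchiyama~\cite[Thm.~1.3]{BLU} found a connected nonabelian one for type $F_4$, again with $p=2$. Our main result answers the question for every split group in every characteristic.

\begin{thm}\label{main}
Let $k$ be nonperfect, and let $G$ be split. The following are equivalent.
\begin{enumerate}[(1)]
\item Every $k$-subgroup of $G$ that is $G$-cr over $k$ is $G$-cr.
\item $G\cong G'\times (SL_p)^r\times (G_2)^s$ for some $r,s\geq 0$, where $p\nmid |W(G')|$, and $s=0$ unless $p=3$.
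\end{enumerate}
\end{thm}

So for $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, counterexamples exist precisely when $p$ is at most $2$, $3$, $5$, $7$, $7$ respectively. We also find the exact range in which the conclusion of Uchiyama's theorem, and that of its connected version, holds.

\begin{thm}\label{nonabelian}
Let $k$ be nonperfect, and let $G$ be split and simple. Suppose that $p$ divides $|W(G)|$ and that $(G,p)\neq (G_2,3)$. Consider the $k$-subgroups of $G$ that are $G$-cr over $k$ but not $G$-cr.
\begin{enumerate}[(1)]
\item If $G$ has type $A_{p-1}$ or $A_p$, or if $p$ is odd and $G$ has type $D_p$, all of them are abelian.
\item If $p$ is odd and $G$ has type $B_p$ or $D_{p+1}$, some of them are nonabelian, but the connected ones are abelian.
\item In every other case, some of them are connected and nonabelian.
\end{enumerate}
\end{thm}

For $p=2$, part (3) covers all simple groups except those of type $A_1$ and $A_2$.

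The harder half of Theorem~\ref{main} is (2)$\Rightarrow$(1). Its proof rests on a rationality theorem for Kempf's optimal parabolic subgroup over a nonperfect field (Proposition~\ref{rational}), which we obtain from the smoothness of centralizers in $G(\bar k[\delta]/(\delta^2))$. This also gives information when $p$ divides $|W(G)|$. Recall that $p$ is \emph{very good} for $G$ if it is good and $G$ has no simple factor of type $A_{n-1}$ with $p\mid n$.

\begin{thm}\label{verygood}
Suppose that $p$ is very good for $G$. Let $H$ be a $k$-subgroup of $G$ that is finite, or connected and reductive. If $H$ is $G$-cr over $k$, then $H$ is $G$-cr.
\end{thm}

The hypothesis on $p$ cannot be dropped, as the anisotropic unipotent elements of $PGL_2$ show~\cite[Sec.~3]{U1}. By Theorem~\ref{main}, neither can the hypothesis on $H$.

Now we turn to the second question. Bate, Herpel, Martin and R\"ohrle~\cite[Cor.~9.5]{BHMR2} answered it positively when $p$ is pretty good for $G$, a condition that excludes all bad primes. Counterexamples are known for $p=2$ in types $G_2$, $D_4$, $F_4$ and $E_n$; see~\cite[Sec.~7]{BMRT1},~\cite{UD4},~\cite{BLU},~\cite{UEn}. We show that the bad primes $3$ and $5$ give no counterexamples, and we complete the list for $p=2$.

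\begin{thm}\label{descent}
Let $k$ be nonperfect, and let $G$ be split. The following are equivalent.
\begin{enumerate}[(1)]
\item Every $G$-cr $k$-subgroup of $G$ is $G$-cr over $k$.
\item Either $p$ is odd, or every simple factor of $G$ has type $A_n$ or $B_2$.
\item For every field extension $k'/k$, every $k$-subgroup of $G$ that is $G$-cr over $k'$ is $G$-cr over $k$.
\end{enumerate}
\end{thm}

If $p=2$, the group $G'$ in Theorem~\ref{main} is a torus. Hence:

\begin{cor}
Let $k$ be nonperfect, and let $G$ be split. Complete reducibility over $k$ and over $\bar k$ agree for all $k$-subgroups of $G$ if and only if $G$ is as in Theorem~\ref{main}(2).
\end{cor}

Splitness is needed only to construct examples (see Remark~\ref{nonsplit}). By Proposition~\ref{separable}, the positive assertions of Theorems~\ref{main} and~\ref{descent} hold for any $k$ and any connected reductive $G$ such that $G_{k_s}$ satisfies condition (2).

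The paper is organized as follows. Section~2 fixes notation and collects the tools. In Section~3 we prove Theorem~\ref{verygood} and treat the case $p\nmid |W(G)|$. Section~4 contains the proofs of Theorems~\ref{main} and~\ref{nonabelian}, and Section~5 the proof of Theorem~\ref{descent}.

\section{Preliminaries}
In view of Proposition~\ref{separable}, we assume $k=k_s$ unless we say otherwise. Then $G$ is split, every nonempty smooth $k$-scheme has a $k$-point, and $H(k)$ is dense in $H$ for every $k$-subgroup $H$.

Fix a split maximal torus $T$ with character group $X(T)$, and a base of the root system $\Psi(G)$. For a root $\zeta$ we have the root subgroup $U_\zeta$, a Chevalley parametrization $\epsilon_\zeta:\mathbb G_a\to U_\zeta$, the group $G_\zeta=\langle U_\zeta,U_{-\zeta}\rangle$, and the usual representative $n_\zeta$ of the reflection in $\zeta$. A cocharacter $\lambda$ defines the parabolic subgroup $P_\lambda=\{g\mid \lim_{t\to0}\lambda(t)g\lambda(t)^{-1}\text{ exists}\}$ and its Levi subgroup $L_\lambda=C_G(\lambda)$. The group $G$ acts on $G^n$ by simultaneous conjugation.

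\begin{lem}\label{basic}
Let $H$ be a $k$-subgroup of $G$.
\begin{enumerate}[(1)]
\item If $H$ lies in a $k$-Levi subgroup $L$, then $H$ is $G$-cr over $k$ if and only if it is $L$-cr over $k$.
\item $H$ is $G$-cr over $k$ if and only if its image in each simple factor $G_i$ of the adjoint group of $G$ is $G_i$-cr over $k$.
\item If $H$ is $G$-cr over $k$, so is every normal $k$-subgroup of $H$.
\item Let $G$ be $GL(V)$, $SL(V)$ or, for odd $p$, $SO(V)$. Then $H$ is $G$-cr over $k$ if and only if $V$ is a semisimple $H$-module over $k$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) see~\cite[Thm.~1.4]{BHMR1}, for (3) see~\cite[Sec.~3]{U1}, and for (4) see~\cite[Ex.~3.2.2]{Serre}. Part (2) holds because $k$-parabolic subgroups of $G$ and their $k$-Levi subgroups correspond to products of those of the $G_i$; compare~\cite[Prop.~1.12]{U1}.
\end{proof}

\begin{lem}\label{modules}
Let $\Gamma$ be a group, let $V$ be a finite-dimensional simple $k\Gamma$-module, and put $K=\End_\Gamma(V)$.
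\begin{enumerate}[(1)]
\item $K$ is a purely inseparable field extension of $k$. If $K=k$, then $V_{\bar k}$ is simple. If $K\neq k$, then $p\mid\dim V$ and $V_{\bar k}$ is not semisimple.
\item If $K\neq k$ and $\dim V=p$, then $\Gamma$ acts through $K^*$, and not through $SL(V)$.
\item Suppose that $p$ is odd, $K\neq k$, and $V$ has a nondegenerate invariant symmetric bilinear form. Then this form is $\tau\circ b$, where $\tau:K\to k$ is $k$-linear and $b$ is a nondegenerate invariant symmetric $K$-bilinear form. Moreover $\dim_KV\geq2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Finite extensions of $k$ are purely inseparable and have trivial Brauer group, so $K$ is as stated. Now use Burnside's theorem and $\End_\Gamma(V_{\bar k})=K\otimes\bar k$.

(2) Here $\dim_KV=1$. An element $c\in K^*$ has determinant $c^p$, and $\Gamma$ does not act trivially.

(3) The adjoint involution of the form $(\ ,\ )$ induces a $k$-automorphism of $K$, which must be trivial. Choose any $\tau\neq0$, and define $b$ by $\tau(c\,b(x,y))=(cx,y)$ for all $c\in K$. If $\dim_KV=1$, then $\Gamma$ acts by $\pm1$, which contradicts simplicity.
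\end{proof}

Let $P=LU$ be the standard maximal parabolic subgroup attached to a simple root $\alpha$. For $j\neq0$, let $\g(j)$ be the sum of the root spaces whose roots have $\alpha$-coefficient $j$. Let $\ell$ be the largest $j$ with $\g(j)\neq 0$. The next lemma is a variant of~\cite[Prop.~5.1]{Seitz}.

\begin{lem}\label{exp}
If $pj>\ell$, there is an $L$-equivariant $k$-morphism $\exp:\g(j)\to U$ with $\exp(0)=1$ whose differential at $0$ is the inclusion.
\end{lem}
\begin{proof}
Work with the split model of $G$ over $\mathbb Z_{(p)}$. The Lie algebra $\mathfrak n=\bigoplus_{i\geq j}\g(i)$ has nilpotency class less than $p$, so its Baker--Campbell--Hausdorff formula has coefficients in $\mathbb Z_{(p)}$. Thus $(s_\zeta)\mapsto\log\prod_\zeta\epsilon_\zeta(s_\zeta)$, where $\zeta$ runs over the roots of $\mathfrak n$, is a unitriangular polynomial map over $\mathbb Z_{(p)}$, and so is its inverse. Hence the exponential map $\mathfrak n\to U$ is defined over $\mathbb Z_{(p)}$. It is $L$-equivariant because it is so over $\mathbb Q$.
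\end{proof}

Finally we recall some invariant theory over $\bar k$. Fix a conjugation-invariant norm on cocharacters, given on $T$ by a positive definite integral quadratic form. Let $X$ be an affine $G$-variety. Let $x\in X$, and let $O$ be a closed $G$-stable subvariety that meets $\overline{G\cdot x}$ and does not contain $x$. If $\lim_{t\to0}\lambda(t)\cdot x$ exists, let $m_x(\lambda)$ be the largest $m\geq 0$ such that $\lambda(t)\cdot x$ defines a point of $O(\bar k[t]/(t^m))$. Kempf proved the following~\cite[Thm.~3.4, Cor.~3.5]{Kempf}.

\begin{thm}\label{kempf}
The function $m_x(\lambda)/\|\lambda\|$ attains a positive maximum. The indivisible cocharacters attaining it, called \emph{optimal}, all define the same parabolic subgroup $P(x,O)$. They form one orbit under $R_u(P(x,O))$, and every maximal torus of $P(x,O)$ contains one of them. Moreover $P(g\cdot x,O)=gP(x,O)g^{-1}$ for $g\in G$.
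\end{thm}

A tuple $\bh\in H^n$ is \emph{generic} for a subgroup $H$ if it generates the same associative algebra as $H$ in a faithful representation of $G$. In that case $H$ and $\bh$ lie in the same parabolic and Levi subgroups, and $H$ is $G$-cr if and only if $G\cdot\bh$ is closed~\cite[Sec.~5]{BMRT2}. Every dense subgroup of $H$ contains a generic tuple.

\section{General results}
\subsection{Rationality of the optimal parabolic subgroup}\label{sec:rational}
In this subsection $G$ is simple, $p$ is very good for $G$, and $G$ is $SL(V)$, $SO(V)$, $Sp(V)$, or an adjoint exceptional group with adjoint module $V$. Put $E=\End(V_{\bar k})$, and take Lie algebras over $\bar k$. Then $G$ is closed in $E$. The trace form is nondegenerate on $\g$, so $E=\g\oplus\mathfrak m$ as a $G$-module~\cite[I.5]{SS}. For $x\in E$ and $\by\in E^n$, the bracket $[x,\by]$ is taken componentwise.

We begin by observing that Richardson's tangent space argument~\cite{Richardson} works over the dual numbers.

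\begin{lem}\label{dual}
Let $R$ be $\bar k$ or $\bar k[\delta]/(\delta^2)$, and regard $G(R)$ as an algebraic group over $\bar k$ with Lie algebra $\g\otimes R$. For $\by\in G(R)^n$, the reduced centralizer of $\by$ in $G(R)$ has Lie algebra $\{x\in\g\otimes R\mid [x,\by]=0\}$.
\end{lem}
\begin{proof}
Write $\by=(y_1,\dots,y_n)$, and put $d(z)=(z-y_izy_i^{-1})_i$ for $z\in E\otimes R$. The centralizer of $\by$ in the unit group of $E\otimes R$ is open in $\ker d$. So the tangent space to the orbit of $\by$ under the unit group, translated to the identity, is $d(E\otimes R)$. The translated tangent space to the $G(R)$-orbit therefore lies in $d(E\otimes R)\cap(\g\otimes R)^n$. This intersection is $d(\g\otimes R)$, since $d$ respects the decomposition $E=\g\oplus\mathfrak m$. Thus the orbit map of $G(R)$ is separable, which is the assertion.
\end{proof}

\begin{prop}\label{rational}
Let $\bh\in G(k)^n$ have a non-closed orbit. If the closed orbit $O$ in $\overline{G\cdot\bh}$ is defined over $k$, then so is $P(\bh,O)$.
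\end{prop}
\begin{proof}
As in the work of Ramanan and Ramanathan~\cite{RR}, we show that a scheme parametrizing the optimal cocharacters is reduced.

Choose a $k$-cocharacter $\lambda$ conjugate to an optimal cocharacter $\lambda'$. Put $m=m_\bh(\lambda')$ and $P=P_\lambda$. Subscripts will denote weights for $\lambda$. For a $k$-algebra $R$, let $Y(R)$ be the set of $\by\in P(R)^n$ such that $\lambda(t)\cdot\by=\sum_{i\geq0}t^i\by_i$ defines a point of $O(R[t]/(t^m))$. Since $O$ is defined over $k$, this is a closed $k$-subscheme $Y$ of $G^n$. It is $P$-stable, because $\lambda(t)g\lambda(t)^{-1}\in G(R[t])$ for $g\in P(R)$. Consider the closed $k$-subscheme
\[
\mathcal Z=\{g\in G\mid g^{-1}\cdot\bh\in Y\}.
\]
It is stable under right multiplication by $P$. An element $g\in G(\bar k)$ lies in $\mathcal Z$ exactly when $g\lambda g^{-1}$ is optimal, and then $gPg^{-1}=P(\bh,O)$. So $\mathcal Z(\bar k)$ is a single coset of $P$. It suffices to show that $\mathcal Z$ is smooth, for then it has a $k$-point.

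We may now work over $\bar k$. Replacing $\bh$ by a conjugate only translates $\mathcal Z$, so we assume that $\lambda$ is optimal for $\bh$. We must show that $T_1\mathcal Z=\Lie P$. Note that $\bh_0\in O$, and that $T_{\bh_0}O=[\g,\bh_0]$ by Lemma~\ref{dual}.

\smallskip
\emph{Step 1: a normal form.} For $i>0$ and $z\in\g_i$, a product of root elements gives $u\in R_u(P)$ with $u\in1-z+E_{>i}$. Then
\begin{equation}\label{move}
\bh\in\bh_0+\bh_i+E^n_{>i}\quad\Longrightarrow\quad u\cdot\bh\in\bh_0+(\bh_i-[z,\bh_0])+E^n_{>i}.
\end{equation}
If the left side holds with $i<m$, then $\bh_i$ is tangent to $O$, so $\bh_i\in[\g_i,\bh_0]$ and we can remove it. Hence we may assume
\[
\bh\in\bh_0+\bv+E^n_{>m},\qquad \bv\in E^n_m.
\]
Here $\bv$ is tangent to $G^n$ at $\bh_0$. Also $\bv\notin[\g,\bh_0]$, since otherwise~\eqref{move} would give $m_\bh(\lambda)>m$.

\smallskip
\emph{Step 2: the stabilizer of the leading term.} The group $C=C_G(\bh_0)^\circ$ is reductive because $O$ is closed~\cite[Prop.~3.12]{BMR}. It contains the image of $\lambda$ and acts on $E^n/[\g,\bh_0]$. The class $\bar\bv$ of $\bv$ is nonzero of weight $m$. We claim that its stabilizer in $C$ lies in $P$.

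Apply Theorem~\ref{kempf} to $C$, $\bar\bv$ and $\{0\}$. The resulting parabolic subgroup of $C$ is unchanged when $\bar\bv$ is rescaled, so it contains the stabilizer of the line $\bar k\bar\bv$. In particular it contains the image of $\lambda$, and we can choose an optimal cocharacter $\mu$ for $\bar\bv$ commuting with $\lambda$. Let $m'$ be the least $\mu$-weight occurring in $\bar\bv$. Then $m'/\|\mu\|\geq m/\|\lambda\|$. The claim follows if $\mu$ is a positive multiple of $\lambda$. Suppose that it is not.

The subspace $[\g,\bh_0]$ is graded by both $\lambda$ and $\mu$. So $\bv=\bv'+[z,\bh_0]$, where $z\in\g_m$, $\bv'\in E^n_m$, and all $\mu$-weights in $\bv'$ are at least $m'$. By~\eqref{move}, some conjugate $\bh'$ of $\bh$ lies in $\bh_0+\bv'+E^n_{>m}$. Put $\nu=r\lambda+\mu$ with $r$ large. Then $\nu$ fixes $\bh_0$, and all $\nu$-weights in $\bh'-\bh_0$ are at least $rm+m'$. The strict triangle inequality gives
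\[
\frac{m_{\bh'}(\nu)}{\|\nu\|}>\frac{rm+m'}{r\|\lambda\|+\|\mu\|}\geq\frac m{\|\lambda\|}.
\]
This contradicts the optimality of $\lambda$, and proves the claim.

\smallskip
\emph{Step 3: the tangent space.} The space $T_1\mathcal Z$ contains $\Lie P$. It consists of those $x\in\g$ with $\bh+\eta[x,\bh]\in Y(\bar k[\eta]/(\eta^2))$. Suppose that some such $x$ is not in $\Lie P$, and let $x_{-j}\neq0$, $j>0$, be its lowest component.

We have $[x,\bh]\in E^n_{\geq0}$. Suppose that $[x,\bh]\in\mathbf w+E^n_{>i}$, where $\mathbf w\in E^n_i$ and $0\leq i<m$. Then $\bh_0+\eta t^i\mathbf w$ is a point of $O$ modulo $(\eta^2,t^{i+1})$. So $\mathbf w$ is tangent to $O$, and $\mathbf w=[z,\bh_0]$ for some $z\in\g_i$. Replace $x$ by $x-z$ and repeat. In this way we reach $[x,\bh]\in E^n_{\geq m}$ without changing $x_{-j}$. The components of weights $-j$ and $m-j$ now give
\[
[x_{-j},\bh_0]=0,\qquad [x_{m-j},\bh_0]+[x_{-j},\bv]=0.
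\]
In other words, $x_{-j}+\delta x_{m-j}$ commutes with the tuple $\bh_0+\delta\bv\in G(\bar k[\delta]/(\delta^2))^n$. By Lemma~\ref{dual}, it is tangent to the reduced centralizer of this tuple. An element $(1+\delta z)g$ of that centralizer satisfies $g\cdot\bh_0=\bh_0$ and $g\cdot\bv+[z,\bh_0]=\bv$. So, by Step 2, reduction modulo $\delta$ maps the identity component of the centralizer into $P$. Hence $x_{-j}\in\Lie P$, a contradiction.
\end{proof}

\subsection{Locally finite subgroups}
We return to an arbitrary connected reductive $G$. Let $k_0\subseteq k$ be the algebraic closure of $\mathbb F_p$.

\begin{prop}\label{locfin}
Let $p$ be very good for $G$. Let $H$ be a $k$-subgroup such that $H(k)$ has a locally finite subgroup that is dense in $H$. If $H$ is $G$-cr over $k$, then $H$ is $G$-cr.
\end{prop}
\begin{proof}
The density hypothesis passes to images, and to preimages under \'etale isogenies. So by Lemma~\ref{basic}(2) we may assume that $G$ is as in Section~\ref{sec:rational}. Choose a generic tuple $\bh\in H(k)^n$ generating a finite group $F$. The closed orbit $O$ in $\overline{G\cdot\bh}$ lies in the closed subvariety $\mathrm{Hom}(F,G)$ of $G^n$, which is defined over $k_0$. By a theorem of Martin~\cite{Martin}, this variety has only finitely many closed orbits. The formation of its quotient by $G$ commutes with extension of scalars from $k_0$ to $\bar k$, so each closed orbit is defined over $k_0$.

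Suppose that $H$ is not $G$-cr. Then $\bh\notin O$, and $P(\bh,O)$ is a $k$-parabolic subgroup containing $H$ by Proposition~\ref{rational}. So $H$ lies in a Levi subgroup of $P(\bh,O)$. By Theorem~\ref{kempf} this Levi subgroup is $L_\lambda$ for an optimal $\lambda$. Then $\bh=\lim_{t\to0}\lambda(t)\cdot\bh\in O$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{verygood}]
We may assume $k=k_s$. Proposition~\ref{locfin} applies directly to a finite $H$. A connected reductive $H$ is split, so it has a model over $k_0$, and $H(k_0)$ is dense and locally finite.
\end{proof}

\subsection{Primes not dividing the order of the Weyl group}
\begin{lem}\label{borel}
If $p\nmid|W(G)|$, every $g\in G(k)$ lies in a $k$-Borel subgroup. In particular, the Jordan components of $g$ are $k$-points.
\end{lem}
\begin{proof}
The variety of pairs $(x,B)$, with $B$ a Borel subgroup containing $x$, is proper over $G$. Over the regular semisimple locus it is finite \'etale of degree $|W(G)|$. A translate of the big cell is a neighborhood of $g$ that is open in an affine space. In it, choose a $k$-line through $g$ meeting the regular semisimple locus. The fiber over the generic point of the line is the spectrum of an \'etale algebra of degree $|W(G)|$. So $\sum e_if_i=|W(G)|$, where $e_i$ and $f_i$ are the ramification indices and residue degrees of the places above $g$. Each $f_i$ is a power of $p$, so some $f_i$ is $1$. By the valuative criterion of properness, that place gives a $k$-point of the fiber over $g$.
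\end{proof}

\begin{prop}\label{coprime}
Suppose that $p\nmid|W(G)|$. If a $k$-subgroup $H$ is $G$-cr over $k$, then it is $G$-cr.
\end{prop}
\begin{proof}
The prime $p$ is very good for $G$, so it is enough to verify the density hypothesis of Proposition~\ref{locfin}. (Approximation by finite subgroups is used over algebraically closed fields in~\cite{Martin}. Here the finite subgroups must consist of $k$-points.)

First we show that $H^\circ$ is reductive. The $k$-unipotent radical of $H^\circ$ is $G$-cr over $k$ by Lemma~\ref{basic}(3), and its group of $k$-points is locally finite. So it is $G$-cr by Proposition~\ref{locfin}, and hence trivial by~\cite[Prop.~3.1]{BT}. Thus $H^\circ$ is pseudo-reductive. Let $S$ be a maximal $k$-torus of $H^\circ$. The Cartan subgroup $C=C_{H^\circ}(S)$ is commutative and pseudo-reductive~\cite[Prop.~1.2.4]{CGP}. By Lemma~\ref{borel} we have $C=SC_u$, where $C_u$ is the closure of the group of unipotent elements of $C(k)$. Since $C_u^\circ$ is a connected unipotent $k$-subgroup of $C$, it is trivial, and $C=S$. A pseudo-reductive group whose Cartan subgroups are tori is reductive~\cite[Thm.~11.1.1]{CGP}.

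Next we find a finite subgroup of $H(k)$ meeting every component. Choose a $k$-Borel subgroup of $H^\circ$ containing $S$, and let $N\leq H(k)$ be the group of elements normalizing both it and $S$. Then $H(k)=H^\circ(k)N$, and $\bar N=N/S(k)$ is finite. Let $\xi\in H^2(\bar N,S(k))$ be the class of this extension. Put $L=C_G(S)$ and $N'=N\cap L$. The index $[N:N']$ is prime to $p$, because $N_G(S)/L$ is a subquotient of $W(G)$. Take a maximal $k$-torus $T'$ of $L$ and a retraction $\rho:T'\to S$. The homomorphism $\prod_{w\in W(L)}\rho\circ w$ is $W(L)$-invariant, so it kills the coroots of $L$ and extends to a $k$-homomorphism $L\to S$. On $S$ it is the $|W(L)|$-th power map. Hence $|W(L)|$ kills the restriction of $\xi$ to $N'/S(k)$. By corestriction, $e=|W(L)|\,[N:N']$ kills $\xi$. As $p\nmid e$, the $e$-th power map is surjective on $S(k)$, and so $\xi$ comes from $H^2(\bar N,S[e](k))$. This gives a finite subgroup $F\leq N$ with $N=S(k)F$.

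The group $F$ permutes the simple root subgroups of $H^\circ$. Parametrize one of them in each $F$-orbit, and transport these parametrizations by elements of $F$. An element of $F$ normalizing a root subgroup acts on it by a root of unity. So $F$ preserves the resulting pinning up to scalars in $k_0^*$. For the $k_0$-model of $H^\circ$ defined by this pinning, $F$ therefore normalizes $H^\circ(k_0)$. The group $H^\circ(k_0)F$ is locally finite and dense in $H$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{nonabelian}}
\subsection{The two exceptions}
\begin{prop}\label{exceptions}
Let $G=SL_p$, or let $p=3$ and $G=G_2$. If a $k$-subgroup $H$ is $G$-cr over $k$, then it is $G$-cr.
\end{prop}
\begin{proof}
For $SL_p$ this follows from Lemma~\ref{basic}(4) and Lemma~\ref{modules}(1),(2).

Let $G=G_2$ and $p=3$. Proposition~\ref{coprime} applies to the proper Levi subgroups of $G$, so we may assume that $H$ is $G$-ir over $k$. We show that $H$ is $G$-ir. Let $V$ be the space of trace zero split octonions, with its norm $q$ and polar form $b$. We use the following standard facts~\cite{SV},~\cite{AsG2}. The trilinear form $f(x,y,z)=b(xy,z)$ on $V$ is alternating. Subspaces $Y\subseteq V$ with $YY=0$ have dimension at most $2$. The maximal parabolic subgroups, over $k$ or over $\bar k$, are the stabilizers of singular lines and of planes $Y$ with $YY=0$. The stabilizer of a nonsingular $v\in V$ is $SL_3$, acting on $v^\perp$ as the sum of the natural module and its dual.

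Suppose first that $V$ has a totally singular simple $H$-submodule $Y$. Then $\dim Y\leq3$, and multiplication induces a map $\Lambda^2Y\to V$. Every element of $\Lambda^2Y$ is decomposable, so the image $YY$ is totally singular. If $\dim Y\leq2$, then $Y$ or $YY$ defines a proper $k$-parabolic subgroup containing $H$. So $\dim Y=3$. Then $\Lambda^2Y$ is simple, and it maps isomorphically onto $YY$. If $f$ vanished on $Y$, then $Y+YY$ would be totally singular, so $YY=Y$. For $0\neq x\in Y$, left multiplication by $x$ on $Y$ would then have kernel $kx$, while killing the plane $xY$, since $x(xy)=x^2y=0$. This is absurd. So $f$ is nonzero on $Y$, and $H$ acts through $SL(Y)$. By Lemma~\ref{modules}, $Y$ and $V/Y^\perp$ are absolutely simple. But a group stabilizing a singular line or a totally singular plane has at most one composition factor of dimension $3$ on $V_{\bar k}$. So $H$ is $G$-ir.

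Otherwise $V$ is an orthogonal sum of nondegenerate simple submodules. Suppose that one of them, $Y$, is not absolutely simple. By Lemma~\ref{modules} it has dimension $6$, so $Y=v^\perp$ with $v$ nonsingular. The stabilizer $H'$ of $v$ in $H$ has index at most $2$ and lies in $SL_3$. By Clifford's theorem $Y$ is a semisimple $H'$-module, and by the case $G=SL_p$ so is $Y_{\bar k}$. As $p\neq2$, the $H$-module $Y_{\bar k}$ is semisimple too, contrary to Lemma~\ref{modules}(1). So all summands are absolutely simple. No two are isomorphic, since otherwise the graph of a suitable isomorphism would be totally singular. Hence every submodule of $V_{\bar k}$ is nondegenerate, and $H$ is $G$-ir.
\end{proof}

\subsection{Abelian examples}
In the rest of this section $k$ is any nonperfect field, $G$ is split, and $a\in k\setminus k^p$. Our subgroups will be defined over $k$, and we check their properties over $k_s$. Note that $a\notin k_s^p$.

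Put $K=k[y]/(y^p-a)$. Then $K\otimes\bar k=\bar k[\varepsilon]/(\varepsilon^p)$, where $\varepsilon=y-a^{1/p}$. Let $A$ be the image of the Weil restriction $R_{K/k}(\mathbb G_m)$ in $PGL(K)=PGL_p$. This is a connected unipotent $k$-subgroup. It is irreducible over $k_s$, and it contains the regular unipotent element $1+\varepsilon$.

Let $\alpha_1,\dots,\alpha_{p-1}$ be simple roots forming, in this order, a subdiagram of type $A_{p-1}$. Let $L$ be the corresponding Levi subgroup, with its homomorphisms $SL(K)\to L$ and $\pi:L\to PGL(K)$. We note that
\begin{equation}\label{abelian}
\pi^{-1}(A)(\bar k)\text{ is abelian,}
\end{equation}
since it is generated by the center of $L$ and the image of $1+\varepsilon\bar k[\varepsilon]$. Put $\theta=\sum_i i\alpha_i$, and call the subdiagram \emph{admissible} if $\theta\notin pX(T)$.

\begin{lem}\label{H0}
If the subdiagram is admissible, then $H_0=\pi^{-1}(A)$ is a connected $k$-subgroup that is $G$-cr over $k$ but not $G$-cr.
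\end{lem}
\begin{proof}
The kernel of $\pi$ has character group $X(T)/\mathbb Z\Psi(L)$. Its torsion subgroup embeds in the quotient of the weight lattice of $\Psi(L)$ by the root lattice, which has order $p$ and is generated by $\theta/p$. By admissibility there is no torsion. So $\ker\pi$ is a torus, and $H_0$ is smooth and connected. The group $A$ is $PGL_p$-ir over $k_s$, but it is not $PGL_p$-cr, being unipotent and nontrivial. Now apply Lemma~\ref{basic}(1),(2).
\end{proof}

\begin{lem}\label{admissible}
Let $\Psi'$ be an irreducible component of $\Psi(G)$ whose Weyl group has order divisible by $p$. Suppose that $\Psi'\neq A_{p-1}$ and $(\Psi',p)\neq(G_2,3)$. Then $\Psi'$ has a subdiagram of type $A_{p-1}$. Any such subdiagram is admissible, provided that $\alpha_1$ has minimal length in $\Psi'$ when $p=2$.
\end{lem}
\begin{proof}
The first assertion follows from the list of orders of Weyl groups. Choose a simple root $\beta$ outside the subdiagram and adjacent to it, say to $\alpha_i$. Then $\langle\theta,\beta^\vee\rangle=i\langle\alpha_i,\beta^\vee\rangle$. The Cartan integer is $-1$ or $-2$ if $p$ is odd, and it is $-1$ if $p=2$. So $p\nmid\langle\theta,\beta^\vee\rangle$.
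\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If (2) holds, then (1) follows from Lemma~\ref{basic}(2) and Propositions~\ref{separable},~\ref{coprime} and~\ref{exceptions}.

Suppose that (1) holds. By Lemma~\ref{H0} there is no admissible subdiagram. By Lemma~\ref{admissible}, each component $\Psi'$ whose Weyl group has order divisible by $p$ is either $G_2$ with $p=3$, or $A_{p-1}$ with $\theta/p\in X(T)$. In both cases $X(T)$ contains the weight lattice of $\Psi'$. So $X(T)$ is the direct sum of this lattice and the annihilator of the coroots of $\Psi'$. Thus $G_2$ or $SL_p$ splits off as a direct factor of $G$, and (2) follows.
\end{proof}

\subsection{Nonabelian examples}
Now let $G$ be as in Theorem~\ref{nonabelian}.

\begin{prop}\label{rankp}
Suppose that $G$ has type $C_p$, or type $G_2$ with $p=2$, or type $E_7$ with $p=7$. Then $G$ has a connected nonabelian $k$-subgroup that is $G$-ir over $k$ but not $G$-cr.
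\end{prop}
\begin{proof}
Take $L$ and $H_0$ from Lemmas~\ref{H0} and~\ref{admissible}. As $G$ has rank $p$, the group $L$ is a Levi subgroup of exactly two parabolic subgroups $P^+$ and $P^-$, both maximal. Let $\mu$ be the $\bar k$-cocharacter of $L$ induced by the cocharacter of $SL(K)$ having weight $2i-p+1$ on $\varepsilon^i$. Multiplication by $\varepsilon$ raises weights, so $H_0\leq P_\mu$.

Although $\mu$ is not defined over $k$, we claim that it centralizes a $k$-defined curve $D^\pm\subseteq R_u(P^\pm)$ through $1$, the image of an affine line. For $G_2$, take the root subgroups of the highest and the lowest root. For the other two types, let $\tau:K\to k$ be the coefficient of $y^{p-1}$. Then $\tau(\varepsilon^i)$ is $1$ for $i=p-1$ and $0$ otherwise. So the nondegenerate symmetric form $\tau(fg)$ on $K$ is defined over $k$ and fixed by $\mu$. We use it to identify $K$ with its dual space, compatibly with $\mu$. For $C_p$, the groups $R_u(P^\pm)$ are the spaces of symmetric bilinear forms on $K$ and on its dual, and this form spans the required lines. For $E_7$, the $SL(K)$-modules $\g(\pm1)$ are $\Lambda^3K$ and its dual. Consider the alternating trilinear form
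\[
\phi(f,g,h)=\tau\left(\det\begin{pmatrix}f&g&h\\ f'&g'&h'\\ f''&g''&h''\end{pmatrix}\right),
\]
where the prime denotes $d/dy$. It is defined over $k$, and
\[
\phi(\varepsilon^i,\varepsilon^j,\varepsilon^l)=(j-i)(l-i)(l-j)\,\tau(\varepsilon^{i+j+l-3})\qquad(0\leq i<j<l\leq 6).
\]
This is nonzero exactly when $i+j+l=9$, that is, when the total $\mu$-weight is $0$. So each of $\g(\pm1)$ contains a $k$-line fixed pointwise by $\mu$. Let $D^\pm$ be their exponentials, given by Lemma~\ref{exp} with $\ell=2$. This proves the claim.

Put $H=\langle H_0,D^+,D^-\rangle$. It is a connected $k$-subgroup contained in the proper parabolic subgroup $P_\mu$. It is nonabelian, because the torus $Z(L)\leq H_0$ does not centralize $D^+$.

Let $\nu$ be a nontrivial cocharacter centralizing $H_0$. It centralizes $Z(L)$, so it lies in $L$. Moreover $\pi\circ\nu$ centralizes a regular unipotent element, so it is trivial. Hence $P_\nu$ is $P^+$ or $P^-$, and neither contains $H$. Thus no proper parabolic subgroup containing $H$ has a Levi subgroup containing $H_0$. Applied to $P_\mu$, this shows that $H$ is not $G$-cr. Since $H_0$ is $G$-cr over $k$, it also shows that $H$ is $G$-ir over $k$.
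\end{proof}

\begin{rem}
The $E_7$ example was suggested by the subalgebra $\mathfrak{sl}_2\otimes\bar k[\varepsilon]/(\varepsilon^7)$ of $\Lie E_7$ that appears in the work of Premet and Stewart~\cite{PS}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{nonabelian}]
Inspecting the Dynkin diagrams and using Lemma~\ref{admissible}, we find an admissible subdiagram together with a simple root $\gamma$ orthogonal to it, except in the following cases:
\[
A_{p-1},\quad A_p,\quad C_p,\quad (G_2,\,p=2),\quad (E_7,\,p=7),\quad\text{and, for odd $p$,}\quad B_p,\ D_p,\ D_{p+1}.
\]
Given such a $\gamma$, the group $H_0G_\gamma$ is a connected nonabelian $k$-subgroup of the Levi subgroup $LG_\gamma$. Its images in the two adjoint simple factors are $A$ and $PGL_2$. By Lemma~\ref{basic}, it is $G$-cr over $k$ but not $G$-cr. Together with Proposition~\ref{rankp}, this proves (3).

For the existence in (2) we may take $G=SO(V)$, since the central isogenies involved are \'etale and our subgroup will have nonabelian image in the adjoint group. Write $V=(K\oplus K)\perp V_0$, where $K\oplus K$ has the quadratic form $(f,g)\mapsto\tau(fg)$, and $V_0$ is split of dimension $1$ or $2$. Let $c\in R_{K/k}(\mathbb G_m)$ act on $K\oplus K$ as $(c,c^{-1})$ and trivially on $V_0$. Let $\sigma$ interchange the two copies of $K$ and act on $V_0$ as a reflection. As $p$ is odd, $\sigma\in SO(V)$. For the group $R_{K/k}(\mathbb G_m)\rtimes\langle\sigma\rangle$, the module $V$ is semisimple over $k_s$ but not over $\bar k$. So Lemma~\ref{basic}(4) applies.

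It remains to prove the assertions of commutativity. We may assume $k=k_s$. Let $H$ be $G$-cr over $k$ but not $G$-cr. By~\eqref{abelian}, it suffices to put $H$ inside a group $\pi^{-1}(A)$, for some Levi subgroup of type $A_{p-1}$ and some choice of $K$. This depends only on the image of $H$ in the adjoint group. So we may replace $H$ by the preimage of that image in $GL(V)$ or $SO(V)$, and in (2) by the identity component of the preimage. By Lemma~\ref{basic}, $V$ is then semisimple and has a simple summand $Y$ with $K:=\End_H(Y)\neq k$.

In type $A$ we have $\dim V\leq p+1$. So $\dim Y=p$, and $H$ acts on $Y$ through $K^*$, as required.

In types $B$ and $D$ we have $\dim V\leq2p+2<3p$, so $[K:k]=p$. If $Y$ is totally singular, then $\dim_KY=1$. Since $H$ is $G$-cr over $k$, it lies in a Levi subgroup $GL(Y)\times SO(V_0)$ with $\dim V_0\leq2$, and we are done. If $Y$ is nondegenerate, then by Lemma~\ref{modules}(3) it is a hyperbolic plane over $K$. So $H$ permutes the two isotropic $K$-lines of $Y$. These are complementary totally singular $k$-subspaces of dimension $p$, and we are done as before if $H$ preserves each of them. This is clear when $H$ is connected. It also holds in type $D_p$, where $Y=V$, because an isometry interchanging them has determinant $(-1)^p=-1$.
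\end{proof}

\begin{rem}\label{nonsplit}
For non-split $G$ the existence of examples is an arithmetic question, which we do not address. For instance, let $G=PGL_1(D)$, where $D$ is a central division algebra of degree $p$. By Lemma~\ref{modules} and Galois descent, condition (1) of Theorem~\ref{main} fails exactly when $D$ has a purely inseparable maximal subfield. By~\cite[Ch.~VII]{Albert}, this means that $D$ is cyclic.
\end{rem}

\section{Proof of Theorem~\ref{descent}}
\subsection{Stable lines in internal modules}
We again assume $k=k_s$, and we use the notation $P=LU$, $\g(j)$, $\ell$ of Lemma~\ref{exp}. The next result shows that an irreducible subgroup of $L$ can have fixed vectors only in those $\g(j)$ on which the exponential is available.

\begin{prop}\label{key}
Let $G$ be simple. Suppose that $p$ is odd, or that $G$ has type $A_n$ or $B_2$. Let $\Gamma\leq L(k)$ lie in no proper $k$-parabolic subgroup of $L$. If $j\geq1$ and $pj\leq\ell$, then $\Gamma$ stabilizes no $k$-line in $\g(j)$.
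\end{prop}
\begin{proof}
Table~\ref{table} in the Appendix lists all cases with $pj\leq\ell$. Suppose that $x\in\g(j)$ spans a stable line. The group $\Gamma$ acts projectively on each module $V_d$ in the table, and ``stable'' refers to these actions. Any subspace constructed equivariantly from the line $kx$ is stable. The hypothesis on $\Gamma$ has the following consequences.
\begin{itemize}
\item For $d\leq8$, the spaces $V_d$ and $V_d^*$ have no proper nonzero stable $k$-subspace. If $p\nmid d$, the same holds over $\bar k$, by Lemma~\ref{modules}.
\item $V_{10}$ has no nonzero stable totally singular $k$-subspace.
\item Let $N$ be the cubic form on $V_{27}$, and let $\#$ denote the quadratic adjoint maps between $V_{27}$ and $V_{27}^*$, so that $z^{\#\#}=N(z)z$. A subspace is \emph{singular} if $\#$ vanishes on it. Neither $V_{27}$ nor $V_{27}^*$ has a stable singular $k$-subspace of dimension $1$, $2$ or $3$, since the stabilizers of these are proper $k$-parabolic subgroups~\cite{AsE6}.
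\end{itemize}
For $x\in V_d\otimes J$ with $d\leq4$, we regard $x$ as a linear map $s\mapsto x(s)$ from $V_d^*$ to $J$. Its kernel is stable, so it is injective.

If $p=3$, the space $S^3V_2$ of cubic forms on $V_2^*$ has the submodule spanned by the cubes. This is the Frobenius twist of $V_2$, and the quotient is $V_2$. Hence
\begin{equation}\label{cubic}
\text{for $p=3$, the space $S^3V_2$ has a stable plane but no stable line.}
\end{equation}

\emph{Case 1: $V_2$, $V_2\otimes V_3$, $V_2\otimes V_3\otimes V_5$.} The first is clear. In the second, $x(V_2^*)$ is a stable plane in $V_3$. In the third, $x$ embeds $V_5^*$ in $V_2\otimes V_3$. The annihilator of the image is a stable line in $V_2^*\otimes V_3^*$, which is impossible as before.

\smallskip
\emph{Case 2: $V_2\otimes J$, where $J$ is $S^2V_3$, $V_3\otimes V_3'$, $\Lambda^2V_6$, $\Lambda^2V_7$ or $V_3\otimes V_4$, and $p=3$.} Here $x(s)$ is a pencil of bilinear forms. We claim that every member has nonzero left and right radicals. For the first three modules, the determinant or Pfaffian of $x(s)$ is a cubic form in $s$, which vanishes by~\eqref{cubic}. For $\Lambda^2V_7$ the claim is automatic. For $V_3\otimes V_4$, the $3\times3$ minors of $x(s)$ define a linear map $V_4\to S^3V_2$. Its kernel is stable, and it is not an isomorphism by~\eqref{cubic}. So it is zero, which proves the claim.

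Let $R_s$ and $R'_s$ be the left and right radicals of $x(s)$, for $s$ in the open subset of $\mathbb P^1$ where the rank is maximal. If $s\neq t$, then $R_s$ and $R_t'$ are orthogonal for both $x(s)$ and $x(t)$, and so for the whole pencil. The radicals vary algebraically, so this holds for $s=t$ as well. As $s$ runs over the $k$-points, the $R_s$ span a nonzero stable subspace, and so do the $R'_s$. These spans are the whole spaces, and so $x=0$, a contradiction.

\smallskip
\emph{Case 3: $V_2\otimes V_{27}$, $p=3$.} By~\eqref{cubic}, $N(x(s))=0$ for all $s$. Define a linear map $\psi:S^2V_2^*\to V_{27}^*$ by $\psi(s^2)=x(s)^\#$. It is nonzero, since $x(V_2^*)$ is not singular. The quadratic map $\zeta\mapsto\psi(\zeta)^\#$ vanishes on all squares. So $\psi(\zeta)^\#=\Delta(\zeta)w$ for some $w\in V_{27}$, where $\Delta$ is the discriminant. The image of $\psi$ is not singular, so $w\neq0$. The line $kw$ is stable, so $w^\#\neq0$. The identity
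\[
\Delta(\zeta)^2w^\#=N(\psi(\zeta))\,\psi(\zeta)
\]
now shows that the image of $\psi$ is the line $kw^\#$. This line is spanned by some $\psi(s^2)$, so it is singular, a contradiction.

\smallskip
\emph{Case 4: $V_3\otimes\Lambda^2V_5$, $p=3$.} For $x\in V_d\otimes\Lambda^2V_5$ with $d=3$ or $4$, define $\psi:V_5\to S^2V_d$ by $\psi(w)(s)=x(s)\wedge x(s)\wedge w$. If $\psi=0$, every $x(s)$ is decomposable, and the corresponding planes in $V_5$ meet pairwise. Then they share a line or span a $3$-space, which gives a proper stable subspace. So $\psi$ is nonzero, and hence injective.

For $d=3$, the image of $\psi$ is the annihilator of a symmetric bilinear form $c$ on $V_3$. The radical of $c$ is stable, so $c$ is nondegenerate. The inverse form $c^{-1}\in S^2V_3$ spans a stable line, and $\langle c,c^{-1}\rangle=3=0$. So this line lies in $\psi(V_5)$, a contradiction.

\smallskip
\emph{Case 5: $V_4\otimes\Lambda^2V_5$, $p=3$ or $5$.} If $V_5$ were reducible over $\bar k$, then by Lemma~\ref{modules} the preimage of $\Gamma$ in $GL(V_5)$ would be commutative. Then $x(V_4^*)$ would contain a stable $\bar k$-line, which is impossible. So both modules are absolutely irreducible, and we may take $k=\bar k$.

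With $\psi$ as in Case 4, let $X\subseteq\mathbb P(V_4^*)=\mathbb P^3$ be the scheme defined by the five independent quadrics spanning $\psi(V_5)$. It is a linear section of the Grassmannian of planes in $V_5$, which has codimension $3$ and degree $5$ in $\mathbb P^9$. Every nonempty stable subset of $\mathbb P^3$ spans $\mathbb P^3$. So if $\dim X>0$, then $X$ contains a reduced curve spanning $\mathbb P^3$. Such a curve imposes at least six conditions on quadrics: the multiples of a general linear form $f$ account for four, and two points of the curve with $f=0$ give two more. It then lies on at most four independent quadrics, a contradiction.

So $X$ is finite of length $5$. Each $\Gamma$-orbit has at least four points, so $X$ consists of five reduced points, permuted transitively. They satisfy a unique linear relation, whose support is stable. Hence they are in general position. Thus $\Gamma$ acts on $\mathbb P^3$ through a four-dimensional representation of $S_5$, and $\psi(V_5)$ is the $S_5$-module of all quadrics through the five points. But $S_5$ has no simple module of dimension $4$ in characteristic $5$, and none of dimension $5$ in characteristic $3$. So $V_4$ or $V_5$ is reducible, a contradiction.

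\smallskip
\emph{Case 6: $V_3\otimes V_{16}$, $p=3$.} Let $q$ be the quadratic form on $V_{10}$. There is an equivariant quadratic map $\kappa:V_{16}\to V_{10}$ with $q\circ\kappa=0$, whose nonzero zeros are the pure spinors~\cite{Igusa}. Define $\psi:S^2V_3^*\to V_{10}$ by $\psi(s^2)=\kappa(x(s))$, and view $S^2V_3^*$ as the space of symmetric $3\times3$ matrices. The quadratic form $q\circ\psi$ vanishes on matrices of rank one, so it is a combination of $2\times2$ minors. Thus
\[
q(\psi(\zeta))=\operatorname{tr}(c\cdot\adj\zeta)
\]
for a unique $c\in S^2V_3^*$, and $kc$ is stable.

If $c\neq0$, its radical is stable, so $c$ is invertible. Then $q(\psi(c))=3\det c=0$. The polar form of $q\circ\psi$ at $(c,\zeta)$ is $2\operatorname{tr}(\zeta\cdot\adj c)$, which is not identically zero, so $\psi(c)\neq0$. Thus $\psi(c)$ spans a stable singular line, a contradiction.

If $c=0$, the image of $\psi$ is totally singular, so $\psi=0$. Then all nonzero elements of $x(V_3^*)$ are pure. Let $Y_1,Y_2,Y_3\subseteq V_{10}$ be the annihilators of the members of a basis. These are totally singular $5$-spaces, and any two meet in dimension $3$~\cite[III.1.12]{Chevalley}. So $Y_1\cap Y_2\cap Y_3\neq0$. This is the annihilator of $x(V_3^*)$, so it is stable, a contradiction.

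\smallskip
\emph{Case 7: $\Lambda^3V_8$, $p=3$.} Again we may take $k=\bar k$. Let $R$ be the identity component of the reduced stabilizer of $x$ in $SL(V_8)$. Then $\dim R\geq63-56=7$. We show that $-1\in R$, which is absurd since $-1$ sends $x$ to $-x$.

The group $\Gamma$ normalizes $R$. By Clifford's theorem, $V_8$ is a direct sum of $\Gamma$-conjugate simple $R$-modules, of dimension $d$ say, and $R$ is reductive. If $d=1$, then $R$ is a maximal torus, so it contains $-1$. Let $d>1$, and pass to the simply connected cover of $[R,R]$. By Steinberg's tensor product theorem and~\cite{Lubeck}, each summand is a tensor product of Frobenius twists of modules from the following list: the natural modules of $SL_2$, $SL_4$, $Sp_4$, $SL_8$, $Sp_8$ and their duals, and the eight-dimensional modules of $Spin_7$ and $Spin_8$. (The simple adjoint module of $SL_3$ has dimension $7$, as $p=3$.) On each of these, some central element acts as $-1$.

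If each summand has a single tensor factor, take the product of these central elements over all simple factors. If $d=8$ and there are several tensor factors, some simple factor $SL_2$ accounts for an odd number of them, and we take its central involution. Finally, suppose that $d=4$ and that both summands have two tensor factors. A nontrivial central torus of $R$ acts on the summands by scalars $t$ and $t^{-1}$, so it contains $-1$. If there is none, then $R$ has three or four simple factors, since $\dim R\geq7$. With three, take the central involution of the factor common to both summands. With four, take the product of the central involutions of one factor from each summand.
\end{proof}

\subsection{Descent}
\begin{prop}\label{smooth}
Suppose that $G$ satisfies condition (2) of Theorem~\ref{descent}. Let $P=LU$ be any $k$-parabolic subgroup with a $k$-Levi subgroup $L$. If $\Gamma\leq L(k)$ lies in no proper $k$-parabolic subgroup of $L$, then the scheme-theoretic centralizer $C_U(\Gamma)$ is smooth.
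\end{prop}
\begin{proof}
The Lie algebra of $C_U(\Gamma)$ is $(\Lie U)^\Gamma$. It is spanned by $k$-rational weight vectors for $Z(L)^\circ$. Let $x$ be one of them, of weight $\chi$. Then $L$ is a maximal proper Levi subgroup of the Levi subgroup $C_G((\ker\chi)^\circ_{\rm red})$, and $x$ lies in one of the spaces $\g(j)$ attached to a simple factor of this group. Proposition~\ref{key} applies to that factor and to the image of $\Gamma$ in its adjoint group. So $pj>\ell$. By Lemma~\ref{exp}, $t\mapsto\exp(tx)$ is a curve in $C_U(\Gamma)$ with tangent vector $x$. Hence $C_U(\Gamma)_{\bar k}$ and its reduced subgroup have the same Lie algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent}, (2)$\Rightarrow$(3)]
By Proposition~\ref{separable}, we may assume that $k$ and $k'$ are separably closed. Let the $k$-subgroup $H$ be $G$-cr over $k'$. Choose a $k$-parabolic subgroup $P=LU$ minimal among those containing $H$, with projection $\pi:P\to L$. By minimality, $\Gamma=\pi(H(k))$ lies in no proper $k$-parabolic subgroup of $L$. Consider the $k$-scheme
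\[
\{u\in U\mid u\,\pi(h)\,u^{-1}=h\text{ for all }h\in H(k)\}.
\]
It has a $k'$-point, because $H$ lies in a $k'$-Levi subgroup of $P$. So it is a torsor under $C_U(\Gamma)$. By Proposition~\ref{smooth} it is smooth, and therefore it has a $k$-point $u$. Then $H$ lies in the $k$-Levi subgroup $uLu^{-1}$ and is irreducible there over $k$. By Lemma~\ref{basic}(1), $H$ is $G$-cr over $k$.
\end{proof}

\subsection{The examples in characteristic 2}
The implication (3)$\Rightarrow$(1) is trivial. For the remaining one we use the construction given for $G_2$ in~\cite[Sec.~7]{BMRT1} and for $D_4$ in~\cite{UD4}, which also works for $B_3$ and $C_3$.

\begin{proof}[Proof of Theorem~\ref{descent}, (1)$\Rightarrow$(2)]
Let $k$ be any nonperfect field, let $G$ be split, and suppose that (2) fails. Then $p=2$, and $G$ has a Levi subgroup of type $G_2$, $B_3$, $C_3$ or $D_4$. By Lemma~\ref{basic}(1) we may assume that $G$ itself has one of these types. Number the simple roots as in~\cite{Bourbaki}, put $\beta=\alpha_2$, and let $P=LU$ be the maximal parabolic subgroup attached to $\beta$. The other simple roots are mutually orthogonal. Let $\nu$ be the sum of their coroots, except that $\nu=\alpha_1^\vee+2\alpha_3^\vee$ in type $C_3$. Then $\langle\beta,\nu\rangle=-3$. Take a primitive cube root of unity $b\in k_s$, and put
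\[
t=\nu(b),\qquad w=\prod_{i\neq2}n_{\alpha_i},\qquad M=\langle t,w\rangle\cong S_3.
\]
For $i\neq2$ we have $\alpha_i(t)\neq1$. So $M$ is $L$-ir, and hence $G$-cr.

Put $\beta'=w\cdot\beta$. In each of the four types, the roots of $U$ that are trivial on $t$ are $\beta$, $\beta'$ and $\gamma=\beta+\beta'$. They are the positive roots of a subsystem of type $A_2$, and
\[
w\,\epsilon_\beta(x)\epsilon_{\beta'}(y)\epsilon_\gamma(z)\,w^{-1}=\epsilon_\beta(y)\epsilon_{\beta'}(x)\epsilon_\gamma(z+xy).
\]
It follows that $C_U(M)(\bar k)=U_\gamma(\bar k)$. Choose $a\in k\setminus k^2$, and put $v=\epsilon_\beta(\sqrt a)\epsilon_{\beta'}(\sqrt a)$. Then
\[
H:=vMv^{-1}=\langle t,\ w\epsilon_\gamma(a)\rangle
\]
is a finite Galois-stable subgroup of $P(k_s)$. So it is a $k$-subgroup, and it is $G$-cr. If it were $G$-cr over $k$, we would have $H\leq uLu^{-1}$ for some $u\in U(k)$. Projecting to $L$ shows that $v^{-1}u$ then centralizes $M$, so $u\in vU_\gamma(\bar k)$. This is impossible, as $\sqrt a\notin k$.
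\end{proof}

\section*{Appendix}
Table~\ref{table} lists the cases of Proposition~\ref{key}. They are read off from the coefficients of the highest root, with simple roots numbered as in~\cite{Bourbaki}. The modules are given by~\cite{ABS}, up to replacing the $V_d$ by their duals. For $d\leq8$, $V_d$ is the natural module of a factor $A_{d-1}$. The modules $V_{10}$ and $V_{16}$ are the natural module and a half-spin module of $D_5$, and $V_{27}$ is a minimal module of $E_6$.

\begin{table}[!ht]
\centering
\begin{tabular}{cccccllc}
\hline
$G$&$\alpha$&$\ell$&$p$&$j$&type of $L$&$\g(j)$&Case\\
\hline
$B_2$&$\alpha_2$&2&2&1&$A_1$&$V_2$&1\\
$G_2$&$\alpha_1$&3&3&1&$A_1$&$V_2$&1\\
$F_4$&$\alpha_2$&3&3&1&$A_1A_2$&$V_2\otimes S^2V_3$&2\\
$F_4$&$\alpha_3$&4&3&1&$A_1A_2$&$V_2\otimes V_3$&1\\
$E_6$&$\alpha_4$&3&3&1&$A_1A_2A_2$&$V_2\otimes V_3\otimes V_3'$&2\\
$E_7$&$\alpha_3$&3&3&1&$A_1A_5$&$V_2\otimes\Lambda^2V_6$&2\\
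$E_7$&$\alpha_4$&4&3&1&$A_1A_2A_3$&$V_2\otimes V_3\otimes V_4$&2\\
$E_7$&$\alpha_5$&3&3&1&$A_2A_4$&$V_3\otimes\Lambda^2V_5$&4\\
$E_8$&$\alpha_2$&3&3&1&$A_7$&$\Lambda^3V_8$&7\\
$E_8$&$\alpha_3$&4&3&1&$A_1A_6$&$V_2\otimes\Lambda^2V_7$&2\\
$E_8$&$\alpha_4$&6&3, 5&1&$A_1A_2A_4$&$V_2\otimes V_3\otimes V_5$&1\\
$E_8$&$\alpha_4$&6&3&2&$A_1A_2A_4$&$V_3\otimes\Lambda^2V_5$&4\\
$E_8$&$\alpha_5$&5&3, 5&1&$A_3A_4$&$V_4\otimes\Lambda^2V_5$&5\\
$E_8$&$\alpha_6$&4&3&1&$A_2D_5$&$V_3\otimes V_{16}$&6\\
$E_8$&$\alpha_7$&3&3&1&$A_1E_6$&$V_2\otimes V_{27}$&3\\
\hline
\end{tabular}
\caption{The modules $\g(j)$ with $pj\leq\ell$}\label{table}
\end{table}

\end{document}
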